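\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\result}[1]{\begin{center}\setlength{\fboxsep}{8pt}%
\fbox{\begin{minipage}{0.9\textwidth}#1\end{minipage}}\end{center}}
\newcommand{\Lie}{{\cal L}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

\begin{center}
{\Large\bf Super-Lichnerowicz Algebras\\[3mm] beyond Symmetric Spaces}\\[8mm]
{\sc Abstract}
\end{center}

{\small
\begin{quote}
We determine all backgrounds on which the $osp(2p|Q)$ super-Lichnerowicz algebra has a central wave operator. Hallowell and Waldron constructed one on locally symmetric spaces. We allow the Hamiltonian to be an arbitrary operator of Laplace type and treat every model with $p\geq1$ or $Q\geq3$. In any signature, a central wave operator exists locally if and only if the inverse metric is a constant-coefficient quadratic form in Killing vectors. Equivalently, the Riemann tensor is parallel for a connection whose torsion is a Killing--Yano three-form, and we give the operator explicitly in terms of this form. For positive definite metrics the backgrounds are exactly the locally naturally reductive spaces. Adding three-form torsion to the supercharges does not enlarge this class, but vectorial torsion does. For every $(2p,Q)$ and every dimension $d\geq2$ we construct a quantum model with exactly conserved supercharges on the complete, inhomogeneous metric $dx^2/(1+x^2)$.
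\end{quote}
}

\newpage
\tableofcontents
\newpage

\section{Introduction}

The Dirac operator commutes with its square, and the exterior derivative commutes with the form Laplacian. These facts hold for every metric and underlie the geometric uses of ${\cal N}=1$ and ${\cal N}=2$ supersymmetric quantum mechanics~\cite{AGW,Witten}. For other tensors one must restrict the geometry. Lichnerowicz found a wave operator that commutes with the gradient and divergence of symmetric tensors in constant curvature~\cite{Lich}.

Hallowell and Waldron~\cite{HW} placed these examples in one family of spinning particles, whose states are arbitrary tensors or spinor-tensors. The models have algebraic charges $f_{\alpha\beta}$, which generate $osp(2p|Q)$, and first order charges $v_\alpha$, which comprise gradients, divergences, exterior derivatives, codifferentials and the Dirac operator. We call all the $v_\alpha$ supercharges, whatever their parity. The main result of~\cite{HW} is that the operator
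\begin{equation}
\square_0=\Delta+\tfrac14R_{mnrs}S^{mn}S^{rs}\, ,\label{box0}
\end{equation}
with $S^{mn}$ the rotation generators, is central on locally symmetric spaces. Here central means that it commutes with all the $f_{\alpha\beta}$ and $v_\alpha$.

The closest later work we know is that of Semmelmann and Weingart~\cite{SW}. They defined the analog of~\eqref{box0} for a connection with parallel skew torsion, and expressed its commutator with any generalized gradient through the derivative of the curvature. On a naturally reductive space their operator is the Casimir of a transitive isometry group (see also~\cite{AF}), so it commutes with all invariant operators. In special holonomy their formula gives commutation with particular gradients~\cite{SW,HS}. In the physics literature, gauged $O(N)$ particles have been coupled to conformally flat metrics~\cite{BCL}. There the charges need only form a first class constraint algebra, which does not require them to commute with the Hamiltonian.

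These results begin with a chosen Hamiltonian. They do not say whether some other Hamiltonian could be central on some other background, and that is the question we settle. By a {\it wave operator} we mean any operator
\begin{equation}
\square=\Delta+2B^nD_n+V\, ,\label{wave}
\end{equation}
where $D$ is the Levi-Civita connection, $\Delta=D^nD_n$, and $B^n$, $V$ are smooth fields of endomorphisms of the states. They need not be built from the metric or be polynomial in the oscillators. For a three-form $T$ we write $D^T_m=D_m+\frac12T_{mrs}S^{rs}$. Our first result is the following.

\result{
Let $(M,g)$ have any signature, and let $p\geq1$ or $Q\geq3$. The following conditions, each imposed on a neighborhood of every point, are equivalent.
\begin{itemize}
\item[(A)] Some wave operator commutes with all $f_{\alpha\beta}$ and $v_\alpha$.
\item[(A$'$)] The same holds after $D$ is replaced by $D^\Theta$ in the $v_\alpha$, for some three-form $\Theta$.
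\item[(B)] There is a three-form $T$ with $D_{(m}T_{n)rs}=0$ and $D^T_lR_{mnrs}=0$.
\item[(C)] $g^{\mu\nu}=G^{ab}K_a^\mu K_b^\nu$ for some Killing vectors $K_a$ and some constant symmetric matrix $G^{ab}$.
\end{itemize}
For every $T$ as in (B), a central wave operator is
\begin{equation}
\square_T=\Delta+T^{m}{}_{rs}S^{rs}D_m+\tfrac14\big(R_{mnrs}+D_mT_{nrs}\big)S^{mn}S^{rs}\, .\label{boxT}
\end{equation}
If $g$ is positive definite, these conditions are also equivalent to
\begin{itemize}
\item[(D)] $M$ is locally naturally reductive.
\end{itemize}
}

\noindent
The omitted models with spin, $(2p,Q)=(0,1)$ and $(0,2)$, are supersymmetric for every metric, so this covers the whole family. The implication (D)$\Rightarrow$(A) is in substance the known Casimir construction. The new content is the converse, together with the criteria (B) and (C) in all signatures. No isometries and no parallel torsion are assumed. Local homogeneity is deduced from the existence of one central operator.

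Our second result shows that homogeneity can be avoided if the supercharges are given torsion of vectorial type.

\result{
For every $(2p,Q)$ and $d\geq2$, the complete, inhomogeneous metric $dx^2/(1+x^2)$ on ${\mathbb R}^d$ carries a formally self-adjoint wave operator that commutes with the $f_{\alpha\beta}$ and with the Weyl-ordered supercharges of a metric connection with vectorial torsion.
}

Section~\ref{model} fixes conventions and gives the particle action for~\eqref{boxT}. Section~\ref{charges} extracts two tensor equations from condition (A$'$). Section~\ref{geometry} shows that these imply (B), proves the remaining implications, and then turns to examples and the inhomogeneous models. The conclusions list the questions we leave open.

\section{The Model}\label{model}

\subsection{Oscillators and Charges}

We use the Hilbert space of~\cite{HW}. Indices $k,l,m,n,r,s,t$ refer to an orthonormal frame on the $d$-dimensional manifold $M$, and brackets on indices have unit weight. The oscillators $X^m_\alpha$ consist of $p$ bosonic pairs, $[Q/2]$ fermionic pairs and, for odd $Q$, one more fermion. Their nonzero brackets are
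\begin{equation}
[a^m_i,a_j^{\dagger n}]=\delta_{ij}\eta^{mn}\, ,\qquad
\{b^m_i,b_j^{\dagger n}\}=\delta_{ij}\eta^{mn}\, ,\qquad
\{b^m,b^n\}=\eta^{mn}\, .
\end{equation}
States are finite sums of sections of
$({\rm Sym}\,T^*M)^{\otimes p}\otimes(\Lambda T^*M)^{\otimes[Q/2]}\otimes\Sigma$.
Here $\Sigma$ is the spinor bundle for odd $Q$ (global statements then presuppose a spin structure), and the trivial complex line for even $Q$. The charges are
\begin{equation}
f_{\alpha\beta}=\eta_{mn}X^m_{(\alpha}X^n_{\beta]}\, ,\qquad v_\alpha=X^m_\alpha D_m\, ,
\end{equation}
where $(\cdot\,\cdot]$ denotes graded symmetrization. Up to constants, the $f_{\alpha\beta}$ include the number operator of each oscillator pair. They commute with the rotation generators
\begin{equation}
S^{mn}=2\sum_i a_i^{\dagger[m}a_i^{n]}+2\sum_jb_j^{\dagger[m}b_j^{n]}+b^{[m}b^{n]}\, ,\qquad
[S^{mn},X^r_\alpha]=X^m_\alpha\eta^{nr}-X^n_\alpha\eta^{mr}\, .\label{S}
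\end{equation}
We abbreviate $\varphi^\#=\varphi_{rs}S^{rs}$, $T_m^\#=T_{mrs}S^{rs}$ and $R^{\#\#}=R_{mnrs}S^{mn}S^{rs}$. Our curvature conventions are
\begin{equation}
[D_m,D_n]u_r=R_{mnr}{}^su_s\, ,\qquad {\rm Ric}_{mn}=R^t{}_{mtn}\, ,
\end{equation}
so spheres have positive Ricci curvature. On states, $[D_m,D_n]=F_{mn}\equiv\frac12R_{mn}^\#$. The symbol $R$ always refers to the Levi-Civita curvature.

\subsection{Spinning Particle with Torsion}

A three-form $T$ is {\it Killing--Yano} if $D_{(m}T_{n)rs}=0$, that is, if $D_mT_{nrs}$ is totally skew. Such forms are familiar as sources of extra charges for the ${\cal N}=1$ particle~\cite{GRH}. Here they enter the Hamiltonian. Since they are divergence free, we may rewrite~\eqref{boxT} as
\begin{equation}
\square_T=D^{Tm}D^T_m+\tfrac14{\cal R}^{\#\#}\, ,\qquad
{\cal R}_{mnrs}=R_{mnrs}+D_mT_{nrs}-T^t{}_{mn}T_{trs}\, .
\end{equation}
Thus $H=-\frac12\square_T$ quantizes the action
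\begin{equation}
\frac12\int dt\,\Big\{\dot x^\mu g_{\mu\nu}\dot x^\nu-iX^m\cdot\frac{D^TX_m}{dt}
+\frac14{\cal R}_{mnrs}\,X^m\!\cdot\! X^n\,X^r\!\cdot\! X^s\Big\}\, ,
\end{equation}
where the dot is the orthosymplectic product of~\cite{HW}. Their model is the case $T=0$. All our arguments are made directly with the quantum operators.

\section{Conserved Charges}\label{charges}

Throughout this section we assume (A$'$). So a wave operator~\eqref{wave} commutes with the $f_{\alpha\beta}$ and with
\begin{equation}
X^m_\alpha D^\Theta_m=v_\alpha+\kappa_\alpha\, ,\qquad \kappa_\alpha=\tfrac12X^m_\alpha\Theta_m^\#\, .
\end{equation}
A reader interested only in (A) may set $\kappa_\alpha=0$. We often suppress the index $\alpha$.

\subsection{The Commutator}

The $f_{\alpha\beta}$ are parallel, so they commute with $B^n$ and $V$ separately. Define $U$ by
\begin{equation}
V=\tfrac14R^{\#\#}+(D_nB^n)+U\, .
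\end{equation}
The Ricci identity and~\eqref{S} give
\begin{align}
[\Delta,v]&=X^m\big(2F_{nm}D^n+(D^nF_{nm})+{\rm Ric}_{mn}D^n\big)\, ,\nonumber\\
[\tfrac14R^{\#\#},X_n]&=2X^mF_{mn}-{\rm Ric}_{mn}X^m\, .
\end{align}
Hence the first order terms of $[\square_0,v]$ cancel. Now write $D_nD_m=D_{(n}D_{m)}+\frac12F_{nm}$ and collect the terms of order two, one and zero in $[\square,v+\kappa]=0$. We obtain
\begin{align}
0&=[B^m,X^n]+[B^n,X^m]\, ,\label{E2}\\[1mm]
[U,X^n]&=\{X^m,D_mB^n\}-2D^n\kappa-2[B^n,\kappa]\, ,\label{E1}\\[1mm]
0&=\{B^n,X^m\}F_{nm}-X^mD_mV+X^mD^nF_{nm}+\Delta\kappa+2B^nD_n\kappa+[V,\kappa]\, .\label{E0}
\end{align}
The brackets are ordinary commutators and anticommutators, and derivatives act only on the coefficient that follows them. In~\eqref{E1} we used $[D_mB^m,X^n]=-[D_mB^n,X^m]$, which is the divergence of~\eqref{E2}.

\subsection{Symbols}\label{symbols}

We represent Weyl-ordered polynomials in the oscillators by their symbols, which are polynomials in supercommuting variables $X^m_\alpha$. A subscript $k$ denotes the part of degree $k$. The symbol of a product is a sum of terms with $j=0,1,2,\ldots$ contractions. Each contraction applies one $X$-derivative to each factor, and the $j=0$ term is the product of the symbols. If one factor is even, only odd $j$ contribute to a commutator and only even $j$ to an anticommutator. In particular, the commutator of an even symbol with an oscillator is an $X$-derivative. The symbol of $\kappa$ is purely cubic, since $\Theta$ is traceless.

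We first reduce the problem to polynomial symbols and solve~\eqref{E2}. There are two cases.

\paragraph{The case $p=0$, $Q\geq3$.}
Choose a complex basis with $\{X^m_\alpha,X^n_\beta\}=\delta_{\alpha\beta}\eta^{mn}$, so that $S^{mn}=\sum_\alpha X_\alpha^{[m}X_\alpha^{n]}$. The fiber of the state bundle is an irreducible module for this Clifford algebra. We may take $B^n$ and $U$ to be even Clifford elements and read~\eqref{E2}--\eqref{E0} in the Clifford algebra. Indeed, if $dQ$ is even, the algebra is the full endomorphism algebra of the fiber, and the even parts of $B^n$ and $U$ solve the equations by themselves. If $dQ$ is odd, the even subalgebra is the full endomorphism algebra, and the odd subspace is represented faithfully.

Write $B_k^n$ as a coefficient times $X^{m_1}_{\alpha_1}\cdots X^{m_k}_{\alpha_k}$. Equation~\eqref{E2} says that this coefficient changes sign when $n$ is exchanged with any one $m_i$. It is therefore totally skew in $n,m_1,\ldots,m_k$, and so symmetric in the $\alpha_i$. For $k=2$, invariance under $so(Q)$ makes it proportional to $\delta^{\alpha_1\alpha_2}$.

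\paragraph{The case $p\geq1$.}
Since $\square$ commutes with the number operators, it preserves the states in which only $a_1^\dagger$ is excited. These are the sections of ${\rm Sym}\,T^*M\otimes\Sigma$. We restrict to them and keep only $X_\alpha=(a_1^\dagger,a_1)$. On these states $\kappa$ is linear in $a_1^\dagger,a_1$, because $\Theta$ is totally skew.

Any endomorphism that preserves tensor rank has a unique normal-ordered expansion, possibly infinite, with coefficients in ${\rm End}\,\Sigma$. Consider the coefficient of $a_1^{\dagger r_1}\cdots a_1^{\dagger r_j}a_1^{s_1}\cdots a_1^{s_j}$ in $B^n$. By~\eqref{E2} it is skew under $n\leftrightarrow r_1$ and under $n\leftrightarrow s_1$. For $j\geq2$ it is also symmetric under $r_1\leftrightarrow r_2$, so it vanishes. For $j=1$ it is totally skew. Thus $B^n$ has degree at most two, and~\eqref{E1} then shows that $U$ has degree at most four.

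In this case we shall need only the cubic part of~\eqref{E1} and the quintic part of~\eqref{E0}. The spinor parts of $F_{mn}$ and $R^{\#\#}$ have too low a degree to enter these, and $\kappa$ enters only through commutators of ${\rm End}\,\Sigma$-valued coefficients. The normalized trace over $\Sigma$ therefore gives the same two equations as for trivial $\Sigma$ and $\kappa=0$. We replace $B^n$ and $U$ by their traces.

\medskip

In both cases, $B^n$ and $U$ are now polynomial symbols with terms of even degree only. The coefficient of each $B_k^n$ is totally skew in its vector indices, and
\begin{equation}
B_2^n=\tfrac12T^{n\#}
\end{equation}
for a possibly complex three-form $T$.

\subsection{Restriction to Planes}\label{planes}

When $p=0$ the Hamiltonian may couple to forms of higher degree, and these mix with $T$ in our equations. We remove them by confining the oscillators to a two-plane. For tangent vectors $u,w$, substitute
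\begin{equation}
X^m_\alpha\ \longmapsto\ \theta_\alpha u^m+\chi_\alpha w^m\, ,
\end{equation}
where $\theta_\alpha,\chi_\alpha$ are supercommuting variables with the parity of $X_\alpha$. Then
\begin{equation}
S^{mn}\longmapsto\lambda\,(u^mw^n-w^mu^n)\, ,\qquad
\lambda=\begin{cases}\theta_1\chi_2-\chi_1\theta_2\, ,&p\geq1\, ,\\ \sum_\beta\theta_\beta\chi_\beta\, ,&p=0\, .\end{cases}
\end{equation}
Our hypothesis on $(2p,Q)$ ensures that
\begin{equation}
\theta_\alpha\lambda^2\neq0\, .\label{nonzero}
\end{equation}
For $p=0$ this needs two values of $\beta$ other than $\alpha$. Its failure for $Q\leq2$ is what exempts the ${\cal N}=1,2$ models.

Say that a symbol has {\it depth} at least $j$ if all its $X$-derivatives of orders $0,\ldots,j-1$ vanish on every plane. Three rules follow from the definition.
\begin{enumerate}
\item[(i)] A symbol of degree $k$ whose coefficient is totally skew in the $k$ vector indices has depth at least $k-2$. This applies to $B^n_k$ and $\kappa$.
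\item[(ii)] Covariant differentiation does not lower depth, since depth is invariant under frame rotations. A term with $j$ contractions has depth at least that of either factor minus $j$.
\item[(iii)] If the first $X$-derivatives of a homogeneous symbol of positive degree have depth at least $j\geq1$, the symbol has depth at least $j+1$. This follows from Euler's identity.
\end{enumerate}

Consider first the parts of~\eqref{E1} of degrees five and seven. For $k=6,8$ they express the derivatives of $U_k$ through three terms: $X^mD_mB^n_{k-2}$, one contraction of $B^n_{k-2}$ with $\kappa$, and three contractions of $B^n_{k+2}$ with $\kappa$. Each has depth at least $k-5$. Hence
\begin{equation}
{\rm depth}\,U_6\geq2\, ,\qquad{\rm depth}\,U_8\geq4\, .\label{U68}
\end{equation}
For $p\geq1$ these two symbols are zero.

The cubic part of~\eqref{E1} has the form
\begin{equation}
[U_4,X^n_\alpha]=X^m_\alpha\big(D_mT^n{}_{rs}+\Psi^n{}_{mrs}\big)S^{rs}\, ,\qquad
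\Psi_{nmrs}=\Psi_{n[mrs]}\, ,\label{cubic}
\end{equation}
where the right side is a product of symbols. The tensor $\Psi$ is present only for $p=0$. It collects $D^n\kappa$, the commutator $[B_2^n,\kappa]$, which rotates $\Theta$, and three contractions of $B^n_6$ with $\kappa$. Each of these is a cubic that is totally skew in its vector indices and transforms as an $so(Q)$ vector. That representation occurs once in ${\rm Sym}^3\,{\mathbb C}^Q$, which gives the stated form.

Contracting~\eqref{cubic} invariantly with $X_n$ and using Euler's identity, we find
\begin{equation}
4U_4=\big(D_mT_{nrs}+\Psi_{nmrs}\big)S^{mn}S^{rs}\, .
\end{equation}
Any tensor $P_{mnrs}$ that is skew in its last three indices obeys $P_{[mn]rs}+P_{[rs]mn}=2P_{[mnrs]}$. So the coefficient of $U_4$ is a four-form, and
\begin{equation}
{\rm depth}\,U_4\geq2\, .\label{U4}
\end{equation}
Now restrict~\eqref{cubic} to a plane. The left side and the $\Psi$ term vanish. The coefficient of $\theta_\alpha\lambda$ in what remains gives $(D_uT)(\,\cdot\,,u,w)=0$ for all $u,w$. Therefore
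\begin{equation}
\boxed{\ D_{(m}T_{n)rs}=0\, .\ }\label{KY}
\end{equation}

Finally, take the quintic part of~\eqref{E0}. Put $V'=V-\frac14R^{\#\#}$. By (i), \eqref{U68} and~\eqref{U4}, the symbols $V'_4,V'_6,V'_8$ have depths at least $2,2,4$. The terms $X^mD^nF_{nm}$ and $\Delta\kappa$ have degree at most three. All other quintic contributions are listed below, with the number of contractions in parentheses.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
\hline
{\it Term}&{\it Vanishes on planes}&{\it Survives}\\ \hline
$\{B^n,X^m\}F_{nm}$&$B_4\,(1)$,\ $B_6\,(2)$&$B_2\,(0)$\\
$X^mD_mV$&$V'_4\,(0)$,\ $V'_6\,(1)$&$R^{\#\#}\,(0)$\\
$B^nD_n\kappa$&$B_2\,(0)$,\ $B_4\,(1)$,\ $B_6\,(2)$,\ $B_8\,(3)$&\\
$[V,\kappa]$&$R^{\#\#}\,(1)$,\ $V'_4\,(1)$,\ $V'_8\,(3)$&\\ \hline
\end{tabular}
\end{center}
Rule (ii) accounts for every entry in the middle column except the bracket of $R^{\#\#}$ with $\kappa$. By the Leibniz rule, that bracket is a sum of multiples of $[S^{rs},\kappa]$. These are totally skew cubics, so they also vanish on planes. The two survivors add up to
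\begin{equation}
-\tfrac14X^l_\alpha\big(D_lR_{mnrs}+2R_{ltmn}T^t{}_{rs}\big)S^{mn}S^{rs}\, .\label{survive}
\end{equation}
Define
\begin{equation}
W_{mnrs}=R_{mnrs}+D_mT_{nrs}\, ,\qquad
Z_{lmnrs}=D_lW_{mnrs}+R_{ltmn}T^t{}_{rs}+R_{ltrs}T^t{}_{mn}\, .\label{Z}
\end{equation}
The term $D_lD_mT_{nrs}$ vanishes on planes, so there~\eqref{survive} equals
\[
-\lambda^2\big(\theta_\alpha Z(u,u,w,u,w)+\chi_\alpha Z(w,u,w,u,w)\big)\, .
\]
The two summands have different degrees in $\theta$. By~\eqref{nonzero} we conclude that
\begin{equation}
\boxed{\ Z(u,u,w,u,w)=0\quad\mbox{for all }u,w\, .\ }\label{Zplane}
\end{equation}
Equations~\eqref{KY} and~\eqref{Zplane} are affine in $T$ with real coefficients. We may therefore replace $T$ by its real part.

\section{Geometry}\label{geometry}

\subsection{Killing--Yano Three-Forms}\label{KYsec}

We claim that every Killing--Yano three-form obeys
\begin{equation}
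Z_{lmnrs}=D^T_lR_{mnrs}\, ,\qquad Z_{[lmn]rs}=0\, ,\label{ZDR}
\end{equation}
where, explicitly,
\[
D^T_lR_{mnrs}=D_lR_{mnrs}+T_{lm}{}^tR_{tnrs}+T_{ln}{}^tR_{mtrs}+T_{lr}{}^tR_{mnts}+T_{ls}{}^tR_{mnrt}\, .
\]
Since $D_mT_{nrs}$ is a four-form, $Z$ is skew in $mn$, skew in $rs$, and symmetric under exchange of these pairs. The two Bianchi identities and $D_lT_{mrs}=-D_mT_{lrs}$ give
\begin{align}
Z_{mnlrs}+Z_{nlmrs}={}&-D_lR_{mnrs}+[D_m,D_n]T_{lrs}-R_{mnlt}T^t{}_{rs}\nonumber\\
&+R_{mtrs}T^t{}_{nl}+R_{ntrs}T^t{}_{lm}\, .
\end{align}
Insert $[D_m,D_n]T_{lrs}=R_{mnl}{}^tT_{trs}+R_{mnr}{}^tT_{lts}+R_{mns}{}^tT_{lrt}$. The right side becomes $-D^T_lR_{mnrs}$, and so
\begin{equation}
N_{lmnrs}\equiv3Z_{[lmn]rs}=Z_{lmnrs}-D^T_lR_{mnrs}\, .
\end{equation}
The first expression for $N$ is skew in $lmn$, and the second is symmetric under $mn\leftrightarrow rs$. Hence $N$ is skew in all five indices. Now antisymmetrize both expressions. The term $D^TR$ drops out by the first Bianchi identity, leaving $N=3Z_{[lmnrs]}$ and $N=Z_{[lmnrs]}$. Thus $N=0$, which proves~\eqref{ZDR}.

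It follows that $Z$ has all the symmetries of $D_lR_{mnrs}$, so the standard polarization argument applies to~\eqref{Zplane}. Vary $u$ in $Z(u,u,w,u,w)=0$ and $w$ in $Z(w,u,w,u,w)=0$, both in the direction $z$:
\begin{align}
Z(z,u,w,u,w)+2Z(u,z,w,u,w)&=0\, ,\nonumber\\
Z(z,u,w,u,w)+2Z(w,u,z,u,w)&=0\, .
\end{align}
By $Z_{[lmn]rs}=0$, the sum of these equations is $4Z(z,u,w,u,w)=0$. For fixed $z$, the tensor $Z(z,\cdot,\cdot,\cdot,\cdot)$ is an algebraic curvature tensor, and such a tensor is determined by its values on $(u,w,u,w)$. Therefore
\begin{equation}
\boxed{\ D^T_lR_{mnrs}=0\, .\ }
\end{equation}
This completes the proof of (A$'$)$\Rightarrow$(B).

\subsection{Killing Vectors and the Central Wave Operator}\label{Killing}

Killing vectors are the parallel sections $(K_r,A_{rs})$ of ${\mathbb E}=T^*M\oplus\Lambda^2T^*M$ for Kostant's connection~\cite{Kostant}
\begin{equation}
{\mathbb D}_m(K_r,A_{rs})=\big(D_mK_r-A_{mr}\, ,\ D_mA_{rs}+R_{mtrs}K^t\big)\, .
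\end{equation}
By the Bianchi identities, its curvature is $[{\mathbb D}_m,{\mathbb D}_n](K,A)=(0,-C_{mnrs})$, where
\begin{equation}
C_{mnrs}=K^tD_tR_{mnrs}+A_m{}^tR_{tnrs}+A_n{}^tR_{mtrs}+A_r{}^tR_{mnts}+A_s{}^tR_{mnrt}\, .
\end{equation}
Note that $C_{mnrs}=C_{rsmn}$. The induced connection on ${\rm Sym}^2\,{\mathbb E}$ was recently used by Eastwood and Leistner~\cite{EL} to study products of Killing vectors. They found that Killing--Yano three-forms control the linear relations among these products. We use the same connection to show that Killing vectors exist.

Assume (B). Let ${\cal G}$ be the section of ${\rm Sym}^2\,{\mathbb E}$ whose $KK$, $KA$ and $AA$ components are $\eta_{mn}$, $T_{mrs}$ and $W_{mnrs}$. The corresponding components of ${\mathbb D}_l{\cal G}$ are
\begin{equation}
-T_{nlm}-T_{mln}\, ,\qquad D_lT_{mrs}-W_{lmrs}+R_{lmrs}\, ,\qquad Z_{lmnrs}\, .\label{DG}
\end{equation}
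They vanish by the skewness of $T$, the definition of $W$, and~\eqref{ZDR}. So ${\cal G}$ is parallel.

The image ${\mathbb I}$ of ${\cal G}:{\mathbb E}^*\to{\mathbb E}$ is then a subbundle preserved by ${\mathbb D}$. In a local frame $e_a=(K_a,A_a)$ of ${\mathbb I}$ we have ${\cal G}=G^{ab}e_a\otimes e_b$, with $G^{ab}$ symmetric and invertible. We now show that ${\mathbb I}$ is flat. The curvature annihilates ${\cal G}$, and the $KA$ and $AA$ components of this statement are
\begin{equation}
G^{ab}K_{a\,l}\,C_{b\,mnrs}=0\, ,\qquad
G^{ab}\big(A_{a\,kl}\,C_{b\,mnrs}+A_{a\,rs}\,C_{b\,mnkl}\big)=0\, .
\end{equation}
By the second equation, $G^{ab}A_{a\,kl}C_{b\,mnrs}$ is skew under exchange of its first and third index pairs. It is also symmetric under exchange of its second and third pairs, so it vanishes. Together with the first equation this says $G^{ab}e_a\otimes C_b=0$, and hence $C_b=0$ for all $b$.

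We may therefore choose the frame $e_a$ to be parallel. Then the $K_a$ are Killing vectors, the $G^{ab}$ are constant, and
\begin{equation}
G^{ab}K_{a\,m}K_{b\,n}=\eta_{mn}\, ,\quad
G^{ab}K_{a\,m}A_{b\,rs}=T_{mrs}\, ,\quad
G^{ab}A_{a\,mn}A_{b\,rs}=W_{mnrs}\, .\label{GKK}
\end{equation}
This proves (B)$\Rightarrow$(C).

Next assume (C), and use~\eqref{GKK} to define $T$ and $W$. The section $G^{ab}e_a\otimes e_b$ is parallel, so~\eqref{DG} shows that $T$ is a three-form and that $W$ is given by~\eqref{Z}. The Lie derivatives of states (see~\cite{Kosmann} for spinors) are
\begin{equation}
\Lie_a=K_a^mD_m+\tfrac12A_a^\#\, .
\end{equation}
They generate isometries, so they commute with the $f_{\alpha\beta}$ and $v_\alpha$. The same is then true of
\begin{equation}
G^{ab}\Lie_a\Lie_b=\Delta+T^{m\#}D_m+\tfrac14W^{\#\#}+T^m{}_m{}^nD_n-\tfrac12\eta^{mt}R^\#_{mt}\, .
\end{equation}
The last two terms vanish by skewness, which leaves
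\begin{equation}
\boxed{\ \square_T=G^{ab}\Lie_a\Lie_b\, .\ }
\end{equation}
This proves (C)$\Rightarrow$(A). It also shows that~\eqref{boxT} is central for every $T$ obeying (B). Since (A)$\Rightarrow$(A$'$) is trivial, the first four conditions are equivalent.

\subsection{Naturally Reductive Spaces}\label{NR}

Let $g$ be positive definite. We call $M$ {\it locally naturally reductive} if near every point there is a three-form $T$ with
\begin{equation}
D^TT=0\, ,\qquad D^TR=0\, .\label{AS}
\end{equation}
For complete, simply connected manifolds, a global solution of~\eqref{AS} exists exactly when $M$ is a naturally reductive homogeneous space~\cite{AmSi,TV}.

Suppose~\eqref{AS} holds, and let $T_u$ be the endomorphism $u^mT_{mr}{}^s$. Since $T_uu=0$ and $[T_u,T_u]=0$, we have $(D_uT)(u,\cdot,\cdot)=(D^T_uT)(u,\cdot,\cdot)=0$. So $T$ is Killing--Yano, and (D)$\Rightarrow$(B).

The form in (B) need not itself obey~\eqref{AS}. On a round sphere, for instance, every Killing--Yano three-form satisfies (B). For the converse we therefore select a preferred form. Assume (C) and fix a point $x$. Let ${\cal A}_x$ be the set of three-forms $\tau$ at $x$ with the following property: for each vector $\xi$ there is a germ of a Killing vector with
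\begin{equation}
K_r(x)=\xi_r\, ,\qquad D_rK_s(x)=\xi^m\tau_{mrs}\, .\label{jet}
\end{equation}
This is an affine subspace of $\Lambda^3T^*_xM$. It is not empty, because by~\eqref{GKK} the Killing vector $G^{ab}\xi^mK_{a\,m}(x)\,K_b$ satisfies~\eqref{jet} with $\tau=T(x)$.

Let $T'(x)$ be the unique element of ${\cal A}_x$ of least norm. A local isometry taking $x$ to $y$ maps ${\cal A}_x$ isometrically onto ${\cal A}_y$. Hence $T'$ is invariant under all local isometries. It is smooth, because the $K_a$ span the tangent spaces and so their flows are locally transitive. For $K$ as in~\eqref{jet} with $\tau=T'(x)$, the Lie derivative along $K$ equals $\xi^mD^{T'}_m$ at $x$. This Lie derivative annihilates both $T'$ and $R$. Thus $T'$ is a global solution of~\eqref{AS}, and (C)$\Rightarrow$(D). Our first result is now proved.

The argument has a purely geometric consequence. On a naturally reductive space, the Jacobi operator of every geodesic is $D^T$-parallel along it, a fact exploited in~\cite{JW}. By~\eqref{ZDR}, this is condition~\eqref{Zplane}. We have therefore shown a converse: {\it if a Riemannian manifold has a Killing--Yano three-form $T$ for which all Jacobi operators are $D^T$-parallel along their geodesics, then it is locally naturally reductive.}

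\subsection{Examples}

\paragraph{Symmetric spaces.}
The operator $\square_0$ has $B^n=0$ and hence $T=0$. So for $p\geq1$ or $Q\geq3$ it is central if and only if $DR=0$. This is the result of~\cite{HW} together with its converse.

\paragraph{Three dimensions.}
Here $T_{mrs}=\tau\epsilon_{mrs}$, and the Killing--Yano equation says that $\tau$ is constant. Berger spheres and the Heisenberg group have a unit Killing vector with $D_m\xi_r=-\tau\epsilon_{mrs}\xi^s$ for such a constant, so $D^T\xi=0$. Their curvature is built from $g$ and $\xi$ with constant coefficients, so (B) holds. A central operator on all tensors and spinors is then
\begin{equation}
\square_T=\square_0+\tau\,\epsilon^{mrs}S_{rs}D_m\, ,
\end{equation}
which is Lichnerowicz's operator corrected by a curl.

\paragraph{Excluded backgrounds.}
Condition (C) implies local homogeneity. Hence there is no central wave operator on a connected background with a nonconstant curvature invariant, such as the Schwarzschild metric. Homogeneity is not sufficient. Kaplan's six-dimensional nilmanifold~\cite{Kaplan} is not naturally reductive and is excluded, although all its geodesics are orbits of isometries.

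\paragraph{Symmetric tensors.}
For $(2p,Q)=(2,0)$ we can list all central wave operators with real coefficients. By sections~\ref{symbols} and~\ref{Killing}, subtracting a suitable $\square_T$ leaves a central operator $K^nD_n+E$, where $K$ is a vector field and $E$ an endomorphism. The first order part of its commutator with $v_\alpha$ gives $[E,X_{n\alpha}]=X^m_\alpha D_mK_n$. So $E$ has degree at most two. As it commutes with $sp(2)$, it equals $\frac12A^\#$ plus a function, for some two-form $A$. The same equation now reads $A_{mn}=D_mK_n$, so $K$ is Killing. The leftover function commutes with the gradient and is therefore constant on connected $M$. The general solution is
\begin{equation}
\square=\square_T+\Lie_K+{\rm constant}\, .
\end{equation}

\subsection{Inhomogeneous Backgrounds}\label{cigar}

We now prove our second result. Work first on Euclidean ${\mathbb R}^d$, for any $(2p,Q)$, and define
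\begin{equation}
\sigma=1+x^2\, ,\quad P_\alpha=X^m_\alpha\partial_m\, ,\quad Y_\alpha=X_\alpha^mx_m\, ,\quad
L=x^mS_{mn}\partial^n\, ,\quad{\cal C}=-\tfrac12S_{mn}S^{mn}\, .
\end{equation}
The operators $P_\alpha$, $Y_\alpha$, $x^2$ and $\partial^2$ belong to the conformal extension of the flat model studied in~\cite{BW}. We consider the combination
\begin{equation}
h=\sigma\partial^2+x\!\cdot\!\partial+2L-{\cal C}\, ,
\end{equation}
which commutes with the $f_{\alpha\beta}$. From~\eqref{S} we find
\begin{align}
[\sigma\partial^2,P]&=-2Y\partial^2\, ,&
[L,P]&=Y\partial^2-(x\!\cdot\!\partial)P-X^mS_{mn}\partial^n\, ,\nonumber\\
[x\!\cdot\!\partial,P]&=-P\, ,&
[{\cal C},P]&=(d-1)P-2X^mS_{mn}\partial^n\, .
\end{align}
Combining these gives the first relation below. The second follows by differentiation, since $L$ commutes with functions of $x^2$:
\begin{equation}
[h,P_\alpha]=-(2x\!\cdot\!\partial+d)P_\alpha\, ,\qquad
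[h,\sigma^{1/2}]=\sigma^{1/2}(2x\!\cdot\!\partial+d)\, .
\end{equation}
It follows that
\begin{equation}
[h,\sigma^{1/2}P_\alpha]=0\, .\label{flatcomm}
\end{equation}

To interpret~\eqref{flatcomm}, take the metric $g=dx^2/\sigma$ with the frame $\sigma^{1/2}\partial_m$. Its covariant derivative and Laplacian on states are
\begin{align}
D_m&=\sigma^{1/2}\partial_m-\sigma^{-1/2}S_{mn}x^n\, ,\nonumber\\
\Delta&=\sigma\partial^2-(d-2)\,x\!\cdot\!\partial+2L+\sigma^{-1}x^nx^rS_{mn}S^m{}_r\, .\label{cigarD}
\end{align}
Put $\nu=(d-1)/4$, and define $\widetilde v_\alpha=\sigma^{\nu+1/2}P_\alpha\,\sigma^{-\nu}$ and $\widetilde\square=\sigma^{\nu}h\,\sigma^{-\nu}$. Explicitly,
\begin{align}
\widetilde v_\alpha&=\sigma^{1/2}P_\alpha-2\nu\sigma^{-1/2}Y_\alpha\, ,\nonumber\\
\widetilde\square&=h-4\nu\,x\!\cdot\!\partial-2\nu d+\nu(4\nu+2)\,x^2/\sigma\, .
\end{align}
Now use~\eqref{cigarD} and $\frac12\{X^m,S_{mn}\}=X^mS_{mn}-2\nu X_n$. The result is
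\begin{equation}
\boxed{\ \begin{aligned}
\widetilde v_\alpha&=X^m_\alpha D_m+\frac{x^n}{2\sqrt{1+x^2}}\,\{X^m_\alpha,S_{mn}\}\, ,\\[2mm]
\widetilde\square&=\Delta+\frac12S_{mn}S^{mn}-\frac{x^nx^rS_{mn}S^m{}_r}{1+x^2}
+\frac{(d^2-1)\,x^2}{4(1+x^2)}-\frac{d(d-1)}2\, ,\\[2mm]
&\qquad\qquad[\widetilde\square,\widetilde v_\alpha]=0=[\widetilde\square,f_{\alpha\beta}]\, .
\end{aligned}\ }\label{cigarmodel}
\end{equation}

The $\widetilde v_\alpha$ are the Weyl-ordered supercharges of the metric connection $D_m+\sigma^{-1/2}S_{mn}x^n$, whose torsion is vectorial. They have the same principal symbols, $osp(2p|Q)$ transformations and adjointness relations as the $v_\alpha$. The operator $\widetilde\square$ is the Levi-Civita Laplacian plus a Hermitian potential, so it is formally self-adjoint.

In terms of $|x|=\sinh\rho$, the metric is
\begin{equation}
g=d\rho^2+\tanh^2\!\rho\ d\Omega^2_{d-1}\, .
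\end{equation}
It is complete, and for $d=2$ it is the cigar of Hamilton and Witten~\cite{Hamilton,WittenBH}. Its radial and tangential sectional curvatures are $2/\sigma$ and $1+1/\sigma$. The scalar curvature $(d-1)\big(d-2+(d+2)/\sigma\big)$ is therefore nonconstant for $d\geq2$. By our first result, when $p\geq1$ or $Q\geq3$, no wave operator on this background commutes with the $f_{\alpha\beta}$ and the undeformed supercharges.

\section{Conclusions}

For all orthosymplectic particles beyond ${\cal N}=2$, the super-Lichnerowicz algebra has a central wave operator exactly when the inverse metric is quadratic in Killing vectors. In Riemannian signature this replaces the symmetric space hypothesis of~\cite{HW} by natural reductivity, and shows that no further weakening is possible, even with three-form torsion in the supercharges. With vectorial torsion there are supersymmetric models on inhomogeneous spaces. Several questions remain open.

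\begin{enumerate}
\item We have not classified the backgrounds for supercharges with general torsion. The models~\eqref{cigarmodel} show that this class is strictly larger. Equations~\eqref{E2}--\eqref{E0} still apply, but $\kappa$ no longer vanishes on planes.

\item The least norm argument of section~\ref{NR} needs a definite metric. In other signatures (B) and (C) remain exact criteria, but we do not know whether they imply~\eqref{AS}.

\item Our Hamiltonians are of second order with scalar principal symbol. Central operators of higher order might exist on more backgrounds.

\item The operator $h$ separates in polar coordinates, and the $\widetilde v_\alpha$ intertwine its actions on tensors of different rank. This may allow the spectrum of~\eqref{cigarmodel} to be computed for all spins at once.
\end{enumerate}

\end{document}
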